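\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal rate in the hard-sphere limit]{Optimal rate in the hard-sphere limit of the homogeneous Boltzmann equation for all data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the homogeneous Boltzmann equation for the potential $1/r^{s-1}$ in three dimensions with the equation for hard spheres. For large $s$ and every initial probability measure with normalized momentum and energy, the Wasserstein distance between the two solutions at time $t$ is at most $Ce^{-\lambda t}/s$, with absolute constants $C,\lambda>0$. The proof also gives uniqueness for the non-cutoff equation with large $s$ when only the energy is finite. For every initial density the convergence is strong in $L^1_2$, uniformly in time, and a weighted Dini condition gives the rate $1/s$ in weighted $L^1$ norms. The order $1/s$ is attained on an open dense set of data.
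\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The spatially homogeneous Boltzmann equation is
\begin{equation}\label{eq:BE}
\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $f_t$ is the distribution of the velocities $v\in\R^3$ in a dilute gas at time $t\ge0$. We write $f^s$ for a solution when the particles interact through $U_s(r)=1/r^{s-1}$, and $f^\infty$ for the solution when they are hard spheres.

The limit $s\to\infty$ was suggested in \cite[Remark 1.0.1]{GST}. It was established by Jang, Kepka, Nota and Vel\'azquez \cite{JKNV}, who proved that $f^s_t\rightharpoonup f^\infty_t$ weakly in $L^1$ for each $t$, provided that $f_0$ has finite entropy and a moment of order greater than two. Hu, Jang, Yao and Zhou \cite{HJYZ} then found the sharp error bound for the collision kernel. They deduced that $f^s-f^\infty=O(1/s)$ in $L^1_k$, $k\geq2$, on bounded time intervals, for $f_0\in L^1_{k+3+\delta}\cap W^{1,1}_{k+2+\delta}\cap L\log L$ with $\delta>0$.

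Here we remove the assumptions on regularity, entropy and higher moments, as well as the restriction to bounded times. Our main result, Theorem \ref{thm:main}, gives for large $s$
\begin{equation}\label{eq:intro}
W_1(f^s_t,f^\infty_t)\le \frac{C}{s}\,e^{-\lambda t},\qquad t\ge0,
\end{equation}
for every probability measure $f_0$ with zero mean and unit temperature. The constants do not depend on $f_0$. For densities, Theorem \ref{thm:strong} gives strong convergence uniformly in time, and it contains the rate of \cite{HJYZ}. Theorem \ref{thm:opt} shows that $1/s$ cannot be improved.

Behind \eqref{eq:intro} is a Lipschitz stability estimate that needs only the energy. For hard spheres, the stability estimates of \cite{MM,Norris,Hey1} use higher moments, and the modulus of continuity in \cite{LM1} depends on the tail of the energy. For non-cutoff hard potentials, uniqueness is known for regular data \cite{DM}, for data with an exponential moment \cite{FM}, and for data with a polynomial moment of high order \cite{Hey2}.

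\subsection{Boltzmann collision operator}
Let $u=v-v_*$. For $\sigma\in S^2$ put
\[
v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|u|}2\sigma,\qquad \cos\theta=\frac{u}{|u|}\cdot\sigma .
\]
Given a kernel $B=|u|^\gamma b(\theta)$, a test function $\phi$ and a measure $F$, we define
\begin{align*}
A\phi(v,v_*)&=\int_{S^2}B\,\big(\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big)\,d\sigma,\\
L_F\phi(v)&=\int A\phi(v,v_*)\,F(dv_*).
\end{align*}
The function $A\phi$ is symmetric, and it vanishes for the collision invariants $1,v,|v|^2$. We write $\jb{h,\phi}=\int\phi\,dh$. The collision operator is given by
\[
\jb{Q(f,g),\phi}=\iint\!\!\int_{S^2}B\,(\phi(v')-\phi(v))\,d\sigma\,f(dv_*)g(dv).
\]
Thus $\jb{Q(f,f),\phi}=\frac12\iint A\phi\,df\,df$, and
\begin{equation}\label{eq:diff}
\jb{Q(f,f)-Q(g,g),\phi}=\jb{f-g,L_F\phi},\qquad F=\tfrac12(f+g).
\end{equation}

We set $\jb v=(1+|v|^2)^{1/2}$ and $V=\jb v+\jb{v_*}$, and use the norms
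\[
\|h\|_k=\int\jb v^k\,d|h|\quad(k\ge0),\qquad \|\phi\|_{-k}=\sup_v\jb v^{-k}|\phi(v)|\quad (k>0).
\]
The space $L^1_k$ consists of the functions with $\|h\|_k<\infty$. Let $\cP$ be the set of probability measures with $\int v\,df=0$ and $\int|v|^2df=3$, and let $M\in\cP$ be the standard Gaussian. For $1\le p<2$ define
\[
d_p(f,g)=\sup\big\{\jb{f-g,\phi}:\ \phi\in C^1,\ |\nabla\phi|\le\jb v^{p-1}\big\}.
\]
Then $W_1=d_1\le d_p$. Since $p<2$, the metric $d_p$ is bounded on $\cP$ and induces the weak topology there.

A \emph{solution} of \eqref{eq:BE} is a weakly continuous map $t\mapsto f_t\in\cP$ that satisfies the time-integrated equation for all $\phi\in C_b^2$. In particular, solutions conserve energy.

\subsection{Collision kernel for inverse power law interactions}
Let $s>5$ and $\eps=1/(s-1)$. The kernel for $U_s$ is $B_s=|u|^{1-4\eps}b_s(\theta)$. We recall its parametrization from \cite[Sections 1.2 and 2]{JKNV}. For $x\in[0,1)$ and $y=\sqrt{1-x^2}$, let
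\[
\varphi(x)=x\int_0^1\frac{dz}{\sqrt{D}},\qquad D=x^2(1-z^2)+y^2(1-z^{1/\eps}).
\]
The function $\varphi$ increases from $0$ to $\pi/2$. The deviation angle is $\theta=\pi-2\varphi(x)$, and the rescaled impact parameter is $xy^{-2\eps}$. This gives
\begin{equation}\label{eq:bs}
b_s(\theta)=\Big(\frac2y\Big)^{4\eps}\frac{x\,(1+2\eps x^2/y^2)}{4\varphi'\sin\varphi\cos\varphi},\qquad \varphi'(x)=\int_0^1\frac{1-z^{1/\eps}}{D^{3/2}}\,dz .
\end{equation}
The hard-sphere kernel is $B_\infty=|u|/4$. It corresponds to $\eps=0$, and we denote its operators by $A_0$, $L_F^0$ and $Q_0$.

\subsection{Outline of the article}
Section \ref{sec:kernel} contains the estimates for $b_s$. In Section \ref{sec:weak} we prove \eqref{eq:intro}, and in Section \ref{sec:strong} we use it to obtain strong convergence. Section \ref{sec:opt} treats optimality.

\section{Expansion of the non-cutoff collision kernel}\label{sec:kernel}
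We need a global bound for $b_s-1/4$ and its first-order term.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[label=(\roman*)]
\item There is $C_*$ such that $|b_s(\theta)-\frac14|\le C_*\eps\,\theta^{-2-2\eps}$ for all large $s$ and all $\theta\in(0,\pi]$.
\item For $\theta\in(0,\pi)$,
\[
\lim_{s\to\infty}\frac{b_s(\theta)-1/4}{\eps}=\beta(\theta):=\frac12\cot^2\frac\theta2-\log\sin\frac\theta2 .
\]
\end{enumerate}
\end{lemma}

\begin{remark}
Part (i) is \cite[Theorem 1.1]{HJYZ}. We include a short proof, which starts from their comparison \eqref{eq:DD0} and also yields (ii).
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
(i) With $D_0=1-x^2z^2\ge y^2$ we have
\begin{equation}\label{eq:DD0}
(1-z^{1/\eps})D_0\le D\le D_0,\qquad \int_0^1D_0^{-3/2}dz=\frac1y .
\end{equation}
Substituting $z=e^{-\eps\zeta}$, we obtain
\[
\Big|\varphi'-\frac1y\Big|\le\frac{\eps}{y^3}\int_0^\infty\max\big\{e^{-\zeta},(1-e^{-\zeta})^{-1/2}-1\big\}\,d\zeta\le \frac{C\eps}{y^3}.
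\]
Integration gives $|\varphi-\arcsin x|\le C\eps x/y$.

Fix a large constant $a$. If $y^2\ge a\eps$, then each of $y\varphi'$, $x^{-1}\sin\varphi$, $y^{-1}\cos\varphi$ and $(2/y)^{4\eps}$ is $1+O(\eps/y^2)$. Moreover $y\asymp\cos\varphi\asymp\theta$. Hence \eqref{eq:bs} gives $b_s=\frac14+O(\eps/\theta^2)$.

Now let $y^2\le a\eps$. The function $\varphi'$ is increasing, it is at least $1/(2y)$ at $y^2=a\eps$, and
\[
\varphi'(1)\le\int_0^1\min\{1,(1-z)/\eps\}(1-z)^{-3/2}dz\le4\eps^{-1/2}.
\]
So $\varphi'\asymp\eps^{-1/2}$ and $\theta=2\int_x^1\varphi'\asymp y^2\eps^{-1/2}\le C\sqrt\eps$. Therefore $\frac14\le C\eps\theta^{-2}$, and \eqref{eq:bs} gives $b_s\le C\eps\theta^{-2}(\theta\sqrt\eps)^{-2\eps}\le C\eps\theta^{-2-2\eps}$.

(ii) Put $\ell=\int_0^\infty((1-e^{-\zeta})^{-1/2}-1)\,d\zeta=2\log2$. The same substitution and dominated convergence give, locally uniformly in $x\in(0,1)$,
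\[
\varphi'=y^{-1}+\eps\ell y^{-3}+o(\eps),\qquad \varphi=\arcsin x+\eps\ell x/y+o(\eps).
\]
Hence $\varphi'\sin\varphi\cos\varphi=x(1+2\eps\ell)+o(\eps)$. By \eqref{eq:bs},
\[
b_s=\frac14+\eps\Big(\frac{x^2}{2y^2}-\log y\Big)+o(\eps).
\]
For fixed $\theta$ we have $(x,y)\to(\cos\frac\theta2,\sin\frac\theta2)$, which proves (ii).
\end{proof}

We call a kernel $B=|u|^\gamma b(\theta)$ \emph{admissible} if
\[
\gamma=1-4\eps,\qquad 0\le\eps\le\eps_0,\qquad b=\tfrac14+\tilde b\ge0,\qquad|\tilde b|\le C_*\eps\theta^{-2-2\eps}.
\]
The threshold $\eps_0\le1/32$ will be decreased finitely many times. We may assume that $b\ge1/8$ on $[\pi/3,2\pi/3]$. The kernels $B_\infty$ and $B_s$, $s$ large, are admissible. If $b^\delta=b$ for $\theta\ge\delta$ and $b^\delta=1/4$ for $\theta<\delta$, then $b^\delta$ is bounded and $|u|^\gamma b^\delta$ is admissible with the same $\eps$.

The negative part of $\tilde b$ satisfies $\tilde b_-\le1/4$. Splitting its integral at $\theta=\eps^{1/4}$, we get the second of the bounds
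\begin{equation}\label{eq:small}
\int\theta^{1/2}|\tilde b|\,d\sigma\le C\eps,\qquad\int\tilde b_-\,d\sigma\le C\sqrt\eps,\qquad\big||u|^\gamma-|u|\big|\le C_a\eps\jb u^{1+a}.
\end{equation}
The other two are immediate; in the last one $a>0$ is arbitrary.

\section{Convergence rate of the solution for measure data}\label{sec:weak}
We first collect the published results that we use. Let $\Pi$ be the orthogonal projection in $L^2(M)$ onto the collision invariants, and let $\Pi^*h=M\,\Pi(h/M)$.

\begin{lemma}\label{lem:known}
Let $B$ be admissible and $f_0\in\cP$. There is an absolute constant $\lambda_1>0$ for which the following holds.
\begin{enumerate}[label=(\roman*)]
\item (\cite[Theorems 1.3 and 1.5]{LM1}; see also \cite{MW}.) A solution exists. If $b$ is bounded, it is unique. If in addition $f_0\in L^1$, it belongs to $C([0,\infty);L^1_2)\cap C^1([0,\infty);L^1)$.
\item (\cite{LM2}.) We have $\|f^\infty_t-M\|_2\le Ce^{-\lambda_1t}$, with $C$ independent of $f_0$.
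\item (\cite[Section 4]{GMM}, for functions independent of position.) The operator $\mathcal Lh=Q_0(M,h)+Q_0(h,M)$ generates a strongly continuous semigroup on $L^1_5$, and $\|e^{t\mathcal L}(h-\Pi^*h)\|_5\le Ce^{-\lambda_1t}\|h\|_5$.
\end{enumerate}
\end{lemma}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $7/4\le p<2$. There are $s_0,C,\lambda>0$, depending only on $p$, such that the following holds for $s_0\le s\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item For every $f_0\in\cP$, equation \eqref{eq:BE} with kernel $B_s$ has exactly one solution $f^s$.
\item If $g^\infty$ is the hard-sphere solution with datum $g_0\in\cP$, then
\[
d_p(f^s_t,g^\infty_t)\le Ce^{-\lambda t}\Big(\frac1s+d_p(f_0,g_0)\Big),\qquad t\ge0.
\]
\end{enumerate}
The same holds for every admissible kernel, with $\eps$ in place of $1/s$.
\end{theorem}

\begin{remark}
Taking $g_0=f_0$ gives \eqref{eq:intro}. Since $W_1$ is bounded on $\cP$, it follows that $\sup_tW_1(f^s_t,f^\infty_t)\le C/s$ for all $s>5$ and all solutions. Taking $g_0=M$ gives exponential relaxation of $f^s$, uniformly in $s\geq s_0$.

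Total variation cannot replace $d_p$. Indeed, $f_t^\infty\ge e^{-\pi t(|v|+\sqrt3)}f_0$ keeps the atoms of $f_0$, whereas $f^s_t$ has a density for $t>0$ by \cite{Fou}.
\end{remark}

As in \cite{Norris,Hey1}, we estimate the linearized evolution of test functions. The main new ingredient is the norm. At large velocities it measures the derivatives of $\phi$ along dilations and rotations, in a way that annihilates $|v|^2$. Collisions turn out to contract these derivatives strictly, even with a weight of order $p<2$. Consequently only moments of order less than $3$ enter, and these are integrable in time near $t=0$.

In the rest of this section $p$ is fixed. Constants do not depend on the admissible kernel or on the solution.

\subsection{Moment estimates}
We need the usual Povzner bounds for \emph{every} solution, uniformly in the kernel. The truncation in the proof follows the idea of \cite{MW}.

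\begin{lemma}\label{lem:mom}
Let $k>2$. Every solution with an admissible kernel satisfies
\begin{gather*}
\|f_t\|_k\le C\big(1+t^{-(k-2)/\gamma}\big),\qquad\|f_t\|_k\le\min\{C,e^{Ct}\}\|f_0\|_k,\\
\int_0^1\|f_t\|_{k+\gamma}\,dt\le C\|f_0\|_k .
\end{gather*}
\end{lemma}

\begin{proof}
Let $q>1$ and $R\geq1$. Let $\psi(X)=X^q$ for $X\le R$, continued affinely as a $C^1$ function. Then $\phi=\psi(\jb v^2)$ is a multiple of $|v|^2$ plus a bounded Lipschitz function. By conservation of energy and approximation, it may be used as a test function.

Put $X=\jb v^2$ and $Y=\jb{v_*}^2$. We have $\jb{v'}^2+\jb{v_*'}^2=X+Y$ and
\[
\big|\jb{v'}^2-X\cos^2\tfrac\theta2-Y\sin^2\tfrac\theta2\big|\le\theta\sqrt{XY}.
\]
By convexity,
\[
\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)\le-G+2\theta\sqrt{XY}\,\psi'(X+Y),
\]
where $G\ge0$, and $G\ge cX^q$ if $4Y\le X\le R$ and $\theta\in[\pi/3,2\pi/3]$. For $Y\le X$ we have $|u|^\gamma\sqrt{XY}\psi'(X+Y)\le C\psi(X)Y$. For $X\le\min\{R,4Y\}$ we have $X^{q+\gamma/2}\le4\psi(X)Y$. Hence, for all $v,v_*$,
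\[
A\phi\le C\big(\psi(X)Y+\psi(Y)X\big)-cX^{q+\gamma/2}\mathbf 1_{X\le R}.
\]
Gronwall's lemma gives
\begin{equation}\label{eq:povz}
\jb{f_{t_2},\phi}+c\int_{t_1}^{t_2}\!\!\int_{X\le R}X^{q+\gamma/2}\,df_t\,dt\le e^{C(t_2-t_1)}\jb{f_{t_1},\phi}.
\end{equation}

Suppose that $\|f_{t_1}\|_{2q_0}<\infty$ with $1\le q_0<q$. The right side of \eqref{eq:povz} is then $O(R^{q-q_0})$. Multiplying by $R^{q_0-q-\gamma/4}$ and summing over dyadic $R$ shows that $\|f_t\|_{2q_0+\gamma/2}$ is locally integrable on $[t_1,\infty)$. We start from $q_0=1$ and iterate. Together with \eqref{eq:povz} for $R\to\infty$, this shows that all moments are locally bounded on $(0,\infty)$. With $q=k/2$ and H\"older's inequality we now get
\[
\frac d{dt}\|f\|_k\le C\|f\|_k-c\|f\|_{k+\gamma}\le C\|f\|_k-c'\|f\|_k^{1+\gamma/(k-2)}.
\]
This gives the first bound. The other two follow from it and \eqref{eq:povz}.
\end{proof}

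For $t>0$ we may therefore use $C^1$ test functions whose gradient grows polynomially. We fix an absolute constant $m$ such that $\|f_t\|_5\le m$ for all solutions and all $t\ge1$. Put $\lambda_0=\min\{1,\lambda_1/2\}$. By Lemma \ref{lem:known} (ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:relax}
\|f^\infty_t-M\|_k\le C_ke^{-\lambda_0t},\qquad t\ge1.
\end{equation}

\subsection{Derivatives of the collision operator}
The next lemma is an infinitesimal form of Tanaka's coupling \cite{Tanaka}.

\begin{lemma}\label{lem:der}
Let $b$ be bounded, of any sign, and let $\phi\in C^1$. Put $S=\sup_{\jb x\le V}|\nabla\phi(x)|$. Then $A\phi$ is $C^1$ in $v$, and
\begin{equation}\label{eq:der1}
\nabla_vA\phi=|u|^\gamma\int b\,\big(\nabla\phi(v')-\nabla\phi(v)\big)d\sigma+O\Big(|u|^\gamma S\int\theta|b|\,d\sigma\Big).
\end{equation}
For hard spheres,
\begin{equation}\label{eq:der2}
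\big|\nabla_vA_0\phi+\pi|u|\nabla\phi(v)\big|\le\frac{|u|}2\int\cos\frac\theta2\,|\nabla\phi(v')|\,d\sigma+\frac{|A_0\phi|}{|u|}.
\end{equation}
\end{lemma}

\begin{proof}
For $u\ne0$, a smooth local choice of a frame along $u$ shows that $A\phi$ is $C^1$. Given $w\in\R^3$, choose $a\in\R$ and $\omega\perp u$ such that the map $\Gamma x=ax+\omega\times x$ satisfies $\Gamma u=w$. Then $a=w\cdot u/|u|^2$ and $|\Gamma x|\le|w||x|/|u|$. The similarities $x\mapsto v_*+e^{t\Gamma}(x-v_*)$ send collisions to collisions with the same $\theta$, and they multiply $|u|$ by $e^{at}$. Differentiating at $t=0$, we find
\begin{multline*}
w\cdot\nabla_vA\phi=\gamma aA\phi+|u|^\gamma\int b\,\big[\Gamma(v'-v_*)\cdot\nabla\phi(v')\\
+\Gamma(v_*'-v_*)\cdot\nabla\phi(v_*')-w\cdot\nabla\phi(v)\big]d\sigma .
\end{multline*}
We have $|v'-v_*|=|u|\cos\frac\theta2$ and $|v_*'-v_*|=|u|\sin\frac\theta2$, and the two vectors add up to $u$. Also $|A\phi|\le|u|^{1+\gamma}S\int\theta|b|\,d\sigma$. This gives \eqref{eq:der1}. The substitution $\sigma\mapsto-\sigma$ in the second term gives \eqref{eq:der2}. At $u=0$ both $A\phi$ and the limit of its gradient vanish.
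\end{proof}

We write $L^0_g\phi=\cK_g\phi-\nu_g\phi$, where $\nu_g(v)=\pi\int|u|\,g(dv_*)$. The following smoothing property is classical.

\begin{lemma}\label{lem:smooth}
Let $g$ be a Schwartz function and $R,k>0$. For measurable $\phi$, the function $\cK_g\phi$ and its Lipschitz constant on $\{|v|\le R\}$ are bounded by $C(g,R,k)\|\phi\|_{-k}$.
\end{lemma}

\begin{proof}
Carleman's representation gives
\[
\cK_g\phi(v)=\int\phi(y)\,\frac{2}{|y-v|}\int_{z\perp(y-v)}g(y+z)\,dz\,dy-\pi\int|u|\,\phi(v_*)g(v_*)\,dv_* .
\]
The claim is clear for the last term. When $v$ moves with unit speed, the plane of integration turns about $y$ with angular speed at most $1/|y-v|$. Hence the gradient in $v$ of the kernel in the first term is bounded by
\[
C|y-v|^{-2}\int_{z\perp(y-v)}\big(|g(y+z)|+|z||\nabla g(y+z)|\big)\,dz .
\]
Since $|y+z-v|^2=|y-v|^2+|z|^2$, this is $O(|y-v|^{-2}\jb y^{-k-4})$ for $|v|\le R$. It is therefore integrable against $\jb y^k$.
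\end{proof}

\subsection{A norm for test functions}
Define
\[
D_1\phi=v\cdot\nabla\phi-2(\phi-\phi(0)),\qquad D_2\phi=8\,v\times\nabla\phi .
\]
Both operators annihilate $1$ and $|v|^2$. Let $R_0\ge1$ be a parameter, to be fixed after Lemma \ref{lem:key}, and set
\[
\eta=\frac1{16m},\qquad W(v)=1+\eta|v|^2,\qquad K=16R_0(1+R_0^2).
\]
For $\phi\in C^1$ let $N(\phi)$ be the smallest $\Theta$ such that, for all $v$,
\begin{align}
\max\{|D_1\phi|,|D_2\phi|\}&\le\Theta\jb v^p,\label{eq:N1}\\
K|\nabla\phi|&\le\Theta W.\label{eq:N2}
\end{align}

\begin{lemma}\label{lem:norm}
There are $C_0$, depending only on $p$, and $R_1\ge R_0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $N(\phi)\le1$, then $|\nabla\phi|\le C_0\jb v$, and $|\nabla(\phi-a|v|^2)|\le C_0\jb v^{p-1}$ for some $a\in\R$. Conversely, $|\nabla\phi|\le\jb v^{p-1}$ implies $N(\phi)\le CK$.
\item Let $R\ge R_1$. Suppose that $\phi\in C^1$ satisfies \eqref{eq:N1} for $R_0\le|v|\le R$ and \eqref{eq:N2} for $|v|\le R_1$. Then there is $\psi\in C^1$ with $N(\psi)\le\Theta$ and
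\[
\|\psi-\phi\|_{-5}\le C\Theta R^{-3}+\sup_{|v|\ge R}\jb v^{-5}|\phi(v)-\phi(0)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U=(\phi-\phi(0))/r^2$, where $r=|v|$. For $r\ge1$, \eqref{eq:N1} gives $|\partial_rU|\le2r^{p-3}$, and the oscillation of $U$ on the sphere of radius $r$ is $O(r^{p-2})$. Hence $|U-a|\le Cr^{p-2}$ for a constant $a$. As $|\nabla\phi|\le2$ in the unit ball, we have $|a|\le C$. The function $\phi-\phi(0)-a|v|^2$ is thus $O(\jb v^p)$ and satisfies \eqref{eq:N1}. This bounds its radial and tangential derivatives as claimed. The converse is immediate.

(ii) Choose $R_1\geq R_0$ so that $KC_0\jb v\le W(v)$ for $|v|\ge R_1$. By the choice of $K$, \eqref{eq:N2} implies \eqref{eq:N1} for $|v|\le R_0$. Let $\bar\phi$ be the mean of $\phi-\phi(0)$ over $|v|=R$. Put $\hat\phi=\phi$ for $|v|\le R$, and
\[
\hat\phi(r\omega)=\phi(R\omega)+(r^2/R^2-1)\bar\phi,\qquad r>R,\ \omega\in S^2 .
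\]
For $r>R$ we have $D_2\hat\phi(r\omega)=D_2\phi(R\omega)$ and
\[
|D_1\hat\phi(r\omega)|=2|\bar\phi-\phi(R\omega)+\phi(0)|\le\tfrac{2\pi}8\Theta\jb R^p .
\]
So $\hat\phi$ is continuous and satisfies \eqref{eq:N1} off the sphere $|v|=R$. The proof of (i) used \eqref{eq:N2} only in the unit ball, so it gives $|\nabla\hat\phi|\le C_0\Theta\jb v$. Hence \eqref{eq:N2} also holds off that sphere.

Finally, let $\psi(v)$ be the mean of $\hat\phi(e^{-t}v)$ over $0\le t\le R^{-3}$. Then $\psi\in C^1$. It satisfies \eqref{eq:N1} and \eqref{eq:N2}, because $D_1,D_2$ commute with dilations and the weights increase with $|v|$. The error bound follows from $|\nabla\hat\phi|\le C_0\Theta\jb v$.
\end{proof}

The following lemma is the central estimate.

\begin{lemma}\label{lem:key}
Let $B$ be admissible with $b$ bounded. Let $f,g\in\cP$ have finite fifth moments, and put $F=(f+g)/2$ and $\nu(v)=\iint B\,d\sigma\,F(dv_*)$. Let $N(\phi)\le1$.
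\begin{enumerate}[label=(\roman*)]
\item There is $C_1$, depending only on $p$, such that for $i=1,2$ and all $v$,
\[
|D_iL_F\phi+\nu D_i\phi|\le\Big(\nu-\frac\pi{80}\jb v^\gamma+C_1\|F\|_{p+1}\Big)\jb v^p .
\]
\item For $|v|\le R_1$ we have $K|\nabla L_F\phi+\nu\nabla\phi|\le(\nu+C)W$.
\item If $\|f\|_5,\|g\|_5\le m$, then for $|v|\le R_1$,
\[
K|\nabla L_F\phi+\nu\nabla\phi|\le\Big(\nu-\frac18+C\big(\sqrt\eps+\|g-M\|_2+\|\phi\|_{-5}\big)\Big)W .
\]
\end{enumerate}
The constants in (ii) and (iii) may depend on $R_0$. No constant depends on $\sup b$.
\end{lemma}

\begin{proof}
We write $A=H+\tilde A$ according to $b=\frac14+\tilde b$. Adding a constant or a multiple of $|v|^2$ to $\phi$ changes nothing in (i). In Steps 1 and 2 we therefore assume only \eqref{eq:N1} with $\Theta=1$, $\phi(0)=0$ and $|\nabla\phi|\le C_0\jb v^{p-1}$. The constants in these two steps depend only on $p$.

\smallskip
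\textit{Step 1. The operator $H$.} Fix $v_*$ and put $\chi(x)=\phi(v_*+x)-\phi(v_*)$. With $\alpha=\theta/2$ and $n=u/|u|$, the point $x=v'-v_*$ is
\[
x=|u|\cos\alpha\,(n\cos\alpha+\xi\sin\alpha),\qquad\xi\perp n,\quad|\xi|=1 .
\]
Let $\E$ denote the mean over $\xi$. Then
\[
H\phi=\pi|u|^\gamma(J\chi-\chi)(u),\qquad J\chi(u)=\E\int_0^{\pi/2}4\sin\alpha\cos\alpha\;\chi(x)\,d\alpha .
\]
The operator $J$ commutes with dilations and rotations. Hence it commutes with $E_1=x\cdot\nabla-2$ and with each component of $E_2=8\,x\times\nabla$.

Put $\mathcal E=\jb{v_*}V^{p-1}$. Since $\jb{v'}\le\jb v\cos\alpha+2\jb{v_*}$, we have
\begin{equation}\label{eq:Ei}
E_i\chi(x)=D_i\phi(v')+O(\mathcal E),\qquad|E_i\chi(x)|\le\jb v^p\cos^p\alpha+C\mathcal E .
\end{equation}

Consider first rotations. The vector $E_2J\chi(u)$ is orthogonal to $u$, so it suffices to test it with unit vectors $\omega\perp u$. Since $E_2\chi(x)\perp x$,
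\[
|\omega\cdot E_2\chi(x)|\le|E_2\chi(x)|\big(1-\tfrac12(\omega\cdot\xi)^2\sin^2\alpha\big).
\]
The mean of the last factor is $(3+\cos^2\alpha)/4$. By \eqref{eq:Ei},
\begin{equation}\label{eq:rot}
|E_2J\chi(u)|\le\Big(\frac3{p+2}+\frac1{p+4}\Big)\jb v^p+C\mathcal E .
\end{equation}

For dilations there is an extra term from the factor $|u|^\gamma$:
\[
E_1H\phi+\pi|u|^\gamma E_1\chi=\pi|u|^\gamma\big(JE_1\chi+\gamma(J\chi-\chi)\big).
\]
This term produces a cancellation. Let $U=\chi/|x|^2$. We integrate by parts in $\alpha$ and use $\partial_\alpha x=-x\tan\alpha+(n\times\xi)\times x$ and $x\cdot\nabla U=E_1\chi/|x|^2$. This gives
\begin{align*}
(J\chi-\chi)(u)&=|u|^2\,\E\int_0^{\pi/2}4\sin\alpha\cos^3\alpha\,\big(U(x)-U(u)\big)\,d\alpha\\
&=|u|^2\,\E\int_0^{\pi/2}\cos^4\alpha\;\partial_\alpha\big(U(x)\big)\,d\alpha\\
&=-\frac14JE_1\chi(u)+\frac18\,\E\int_0^{\pi/2}\cos^2\alpha\;(n\times\xi)\cdot E_2\chi(x)\,d\alpha .
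\end{align*}
By \eqref{eq:Ei} and $\int_0^{\pi/2}4\sin\alpha\cos^{p+1}\alpha\,d\alpha=4/(p+2)$, we obtain
\begin{equation}\label{eq:dil}
\big|JE_1\chi+\gamma(J\chi-\chi)\big|(u)\le\Big(\frac{4-\gamma}{p+2}+\frac18\Big)\jb v^p+C\mathcal E .
\end{equation}

For $p\ge7/4$ and $\gamma\ge7/8$, the coefficients in \eqref{eq:rot} and \eqref{eq:dil} are at most $112/115$ and $23/24$. Both are less than $39/40$. It remains to pass from $E_i$ to $D_i$. We use \eqref{eq:Ei} at $x=u$, the bound $|v_*||\nabla_vH\phi|\le C|u|^\gamma\mathcal E$ from \eqref{eq:der1}, and $|H\phi(0,v_*)|\le C\jb{v_*}^{p+1}$. The result is
\begin{equation}\label{eq:H}
\big|D_iH\phi+\pi|u|^\gamma D_i\phi(v)\big|\le\frac{39}{40}\pi|u|^\gamma\jb v^p+C\jb{v_*}V^p .
\end{equation}

\smallskip
\textit{Step 2. The operator $\tilde A$.} We have $|v'-v|\le\theta V$. By \eqref{eq:der1} and \eqref{eq:small},
\[
D_i\tilde A\phi=|u|^\gamma\int\tilde b\,\big(D_i\phi(v')-D_i\phi(v)\big)\,d\sigma+O(\eps V^{p+\gamma}).
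\]
Now $|D_i\phi(v')|\le\jb v^p+C\theta V^p$ and $|\tilde b|=\tilde b+2\tilde b_-$. With $I=\int\tilde b\,d\sigma$ it follows that
\[
\big|D_i\tilde A\phi+I|u|^\gamma D_i\phi(v)\big|\le I|u|^\gamma\jb v^p+C\sqrt\eps\,V^{p+\gamma}.
\]
We add \eqref{eq:H} and integrate against $F$. Since $\nu=(\pi+I)\int|u|^\gamma\,dF$ and $|u|^\gamma\ge\jb v^\gamma-\jb{v_*}$, this proves (i) when $\eps_0$ is small.

\smallskip
\textit{Step 3. Proof of (ii).} We return to the original $\phi$ and let $|v|\le R_1$. The function $\min\{W/K,C_0\jb\cdot\}$ is globally Lipschitz and bounds $|\nabla\phi|$. Hence $|\nabla\phi(v')|\le W(v)/K+C\theta V$. As in Step 2,
\begin{equation}\label{eq:nearA}
K\big|\nabla_v\tilde A\phi+I|u|^\gamma\nabla\phi(v)\big|\le I|u|^\gamma W(v)+C\sqrt\eps\,V^2 .
\end{equation}
The contribution of $H$ is $O(V^2)$ by \eqref{eq:der1}. This proves (ii).

\smallskip
\textit{Step 4. Proof of (iii).} We keep \eqref{eq:nearA}. By \eqref{eq:small} and \eqref{eq:der1}, replacing $H$ by $A_0$ and $\pi|u|^\gamma$ by $\pi|u|$ costs $O(\eps V^3)$. Replacing $g$ by $M$ in these hard-sphere terms costs $O(\|g-M\|_2)$. Lemma \ref{lem:smooth} gives
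\[
|\nabla L^0_M\phi+\nu_M\nabla\phi|\le C\|\phi\|_{-5}.
\]
For $f$ we use \eqref{eq:der2} together with
\[
\frac12\int\cos\frac\theta2\,d\sigma=\frac{4\pi}3,\qquad W(v')\le W(v)(1+\eta|v_*|^2),\qquad|u|\le\jb v\jb{v_*}.
\]
This yields
\[
K|\nabla L^0_f\phi+\nu_f\nabla\phi|\le\frac43\big(\nu_f+\pi\eta m\jb v\big)W+C\|\phi\|_{-5}.
\]
We have $\nu_f\le\pi(|v|+\sqrt3)$. By convexity and symmetry, $\nu_M\ge\pi\max\{|v|,\sqrt{8/\pi}\}$. Hence $3\nu_M-\nu_f\ge\pi\jb v/2$, and
\[
\frac12\cdot\frac43\big(\nu_f+\pi\eta m\jb v\big)\le\frac{\nu_f+\nu_M}2-\frac\pi{24}\jb v\le\frac{\nu_f+\nu_M}2-\frac18 .
\]
This proves (iii).
\end{proof}

We now fix $R_0$ so that $\frac\pi{80}R_0^{7/8}\ge C_1m+1$. This fixes $K$, $R_1$ and $N$. Note that (iii) gains from the smoothness of $M$ alone: $f$ need not be close to $M$.

\subsection{One time step}
To control $\|\phi\|_{-5}$ we use an equivalent norm adapted to the linearized semigroup, a device also used in \cite{GMM}. By Lemma \ref{lem:known} (iii), $\mathcal L-\Pi^*$ generates a semigroup $U_t$ on $L^1_5$ with norm at most $Ce^{-\lambda_0t}$. Let
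\[
Z(\phi)=\sup_{t\ge0}e^{\lambda_0t}\|U_t^*\phi\|_{-5},\qquad\text{so that}\quad\|\phi\|_{-5}\le Z(\phi)\le C\|\phi\|_{-5}.
\]
The adjoint of the generator is $G=L^0_M-\Pi$, which raises the order of growth by at most one. Taylor's formula therefore gives
\begin{equation}\label{eq:Z}
Z(\phi+\delta G\phi)\le(1-\lambda_0\delta)Z(\phi)+C\delta^2\|\phi\|_{-2}.
\end{equation}

Put $k=2+p/2$, so that $p+1<k<3$. Let $A^\delta$ be the operator with angular part $b^\delta$, $\delta\le1$. By Lemma \ref{lem:norm} (i) and \eqref{eq:small}, for $N(\phi)\le1$,
\begin{equation}\label{eq:cons}
|A\phi|\le CV^k,\qquad|(A-A_0)\phi|\le C\eps V^k,\qquad|(A-A^\delta)\phi|\le C\delta^{1/2}V^k .
\end{equation}

\begin{lemma}\label{lem:step}
There are $\Lambda\ge1$ and $\kappa,\lambda>0$ such that the norm $\tn\phi=N(\phi)+\Lambda Z(\phi)$ has the following property. Let $B$ be admissible, and let $f,g\in\cP$ have finite fifth moments. Put $F=(f+g)/2$ and $\mu=\|F\|_k$. For all small $\delta>0$ and all $\phi$ with $\tn\phi\le1$, there is $\psi\in C^1$ with
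\[
\|\psi-\phi-\delta(L_F-\Pi)\phi\|_{-5}\le C\mu\delta^{3/2},\qquad\tn\psi\le1+C\mu\delta .
\]
We can achieve $\tn\psi\le1-\lambda\delta$ if
\begin{equation}\label{eq:S}
\|f\|_5,\|g\|_5\le m,\qquad\eps+\|g-M\|_3+d_p(f,g)\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_\delta=\phi+\delta L^\delta_F\phi$, where $L_F^\delta$ has angular part $b^\delta$, and let $R=\delta^{-1/2}$. The corresponding collision frequency satisfies $\delta\nu\le C\delta^{1-2\eps}R\le1$ for $|v|\le R$. We write
\[
D_i\phi_\delta=(1-\delta\nu)D_i\phi+\delta\big(D_iL_F^\delta\phi+\nu D_i\phi\big),
\]
and similarly for $\nabla\phi_\delta$. By Lemma \ref{lem:key}, $\phi_\delta$ satisfies the hypotheses of Lemma \ref{lem:norm} (ii) with $\Theta=(1+C\mu\delta)N(\phi)$. Under \eqref{eq:S} with $\kappa$ small, the choice of $R_0$ and Lemma \ref{lem:key} (iii) allow us to take
\[
\Theta=(1-\delta/10)N(\phi)+C\delta Z(\phi).
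\]

Let $\psi_0$ be the function given by Lemma \ref{lem:norm} (ii), and set $\psi=\psi_0-\delta\Pi\phi$. Since $|\phi_\delta|\le C\jb v^2+C\mu\delta\jb v^3$, we have $\|\psi_0-\phi_\delta\|_{-5}\le C\mu\delta^{3/2}$. Together with \eqref{eq:cons}, this gives the first claim. From $N(\Pi\phi)\le CZ(\phi)$ and \eqref{eq:Z} we get
\begin{align*}
N(\psi)&\le\Theta+C\delta Z(\phi),\\
Z(\psi)&\le(1-\lambda_0\delta)Z(\phi)+C\delta\|(L_F-L^0_M)\phi\|_{-5}+C\mu\delta^{3/2}.
\end{align*}
As $\|(L_F-L^0_M)\phi\|_{-5}\le C\mu N(\phi)$, the bound $\tn\psi\le1+C\mu\delta$ follows.

Assume now \eqref{eq:S}, and split
\[
L_F-L^0_M=(L_F-L^0_F)+L^0_{g-M}+\tfrac12L^0_{f-g}.
\]
By \eqref{eq:cons}, the first two terms contribute at most $C\kappa N(\phi)$. For the last one, $|A_0\phi|\le CN(\phi)V^3$ and $|\nabla_{v_*}A_0\phi|\le CN(\phi)V^2$. A smooth cutoff at $|v_*|\sim\rho$ bounds its contribution by $C(\rho^2\kappa+\rho^{-2}m)N(\phi)$. We take $\rho=\kappa^{-1/4}$. Altogether, with $C_2$ independent of $\Lambda$ and $\kappa$,
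\[
\tn\psi\le\Big(1-\frac\delta{10}+C_2\Lambda\sqrt\kappa\,\delta\Big)N(\phi)+\Big(1-\lambda_0\delta+\frac{C_2\delta}\Lambda\Big)\Lambda Z(\phi)+C\Lambda\delta^{3/2}.
\]
We choose first $\Lambda$ large and then $\kappa$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
\textit{Step 1. A differential inequality.} Let $f$ and $g$ be solutions for admissible kernels $B$ and $\hat B$. Put $h=f-g$, $F=(f+g)/2$ and
\[
y(t)=\sup_{\tn\phi\le1}\jb{h_t,\phi}.
\]
Since $h_t$ annihilates the collision invariants, Lemma \ref{lem:norm} (i) gives $y(t)\asymp d_p(f_t,g_t)$. The same bound for increments of $h$ shows that $y$ is continuous on $[0,\infty)$. By \eqref{eq:diff}, for $t>0$,
\[
\frac d{dt}\jb{h,\phi}=\jb{h,(L_F-\Pi)\phi}+\frac12\iint(A-\hat A)\phi\,dg\,dg .
\]
Let $S(t)$ be the supremum of the last term over $\tn\phi\le1$.

By \eqref{eq:cons} and Lemma \ref{lem:der}, the functions $A\phi$ and $\hat A\phi$ with $\tn\phi\le1$ are bounded by $CV^3$ and are locally equicontinuous. The solutions are weakly continuous, with fifth moments locally bounded for $t>0$. So the derivative above is continuous at each $t>0$, uniformly in $\phi$. With $\psi$ from Lemma \ref{lem:step}, we obtain
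\[
\jb{h_{t+\delta},\phi}\le\jb{h_t,\psi}+\delta S(t)+o(\delta)\le\tn\psi\,y(t)+\delta S(t)+o(\delta),
\]
uniformly in $\phi$.

Decrease $\eps_0$ so that $p/(2\gamma)\le(2+p)/4$, and put $\bar\mu(t)=1+t^{-(2+p)/4}$. By Lemma \ref{lem:mom}, $\|F_t\|_k\le C\bar\mu(t)$. The upper right derivative of $y$ thus satisfies
\begin{equation}\label{eq:ode}
D^+y\le C\bar\mu\,y+S,\qquad\text{and}\qquad D^+y\le-\lambda y+S\quad\text{whenever \eqref{eq:S} holds.}
\end{equation}
The function $\bar\mu$ is integrable near $0$ because $p<2$.

\smallskip
\textit{Step 2. Uniqueness.} If $\hat B=B$ and $g_0=f_0$, then $S=0$, and Gronwall's lemma gives $y=0$. This proves (i). If instead $\hat B=|u|^\gamma b^\vartheta$, then $S\le C\vartheta^{1/2}\bar\mu$. Hence the solution for $b^\vartheta$ converges weakly to $f_t$ as $\vartheta\to0$, for each $t$. We will use this in Section \ref{sec:strong}.

\smallskip
\textit{Step 3. The rate.} Let $\hat B=B_\infty$, and assume as we may that $2\lambda\le\lambda_0$. Since $\iint(A-A_0)\phi\,dM\,dM=0$, the bounds \eqref{eq:cons} and \eqref{eq:relax} give
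\[
S(t)\le C\eps\|g_t-M\|_k\le C\eps\,\bar\mu(t)e^{-2\lambda t}.
\]
Put $\Delta=\eps+d_p(f_0,g_0)$, and take $\eps_0\le\kappa/3$. By \eqref{eq:relax} there is $T\ge1$, independent of $g$, such that $\|g_t-M\|_3\le\kappa/3$ for $t\ge T$.

The first inequality in \eqref{eq:ode} gives $y\le C\Delta$ on $[0,T]$. After time $T$, the second one gives $y(t)\le C\Delta e^{-\lambda t}$ as long as $d_p(f_t,g_t)\le\kappa/3$. By continuity, this bound holds for all times if $\Delta\le\Delta_0$, where $\Delta_0>0$ is a small constant.

Finally we take $\eps_0\le\Delta_0$, which settles the case $g_0=f_0$. For general $g_0$ it remains to compare two hard-sphere solutions. The set $\cP$ is convex and bounded for $d_p$. We divide the segment from $f_0$ to $g_0$ into equal pieces of length at most $\Delta_0$, apply the estimate with $\eps=0$ to each piece, and sum.
\end{proof}

\section{Strong convergence of the solution}\label{sec:strong}
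We now turn to initial densities. Here $s_0$ is the threshold of Theorem \ref{thm:main} for $p=7/4$, and $k$ is again a free parameter.

\begin{theorem}\label{thm:strong}
Let $f_0\in\cP\cap L^1$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sup_{t\ge0}\|f^s_t-f^\infty_t\|_2\to0$ as $s\to\infty$.
\item Let $k>2$ and $f_0\in L^1_{k+2}$, and put $\omega(r)=\sup_{|a|\le r}\|f_0(\cdot+a)-f_0\|_{k+2}$. Then for $s\ge s_0$,
\[
\sup_{t\ge0}\|f^s_t-f^\infty_t\|_k\le\frac Cs\Big(1+\int_{e^{-s}}^1\frac{\omega(r)}r\,dr\Big),
\]
where $C$ depends only on $k$ and $\|f_0\|_{k+2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate in (ii) is $1/s$ under the Dini condition $\int_0^1\omega(r)\,dr/r<\infty$. This allows discontinuous data and data with infinite $W^{\alpha,1}$ norm for every $\alpha>0$. Applying (ii) with $k+\delta$ in place of $k$ extends \cite[Theorem 1.2]{HJYZ} to all times.
\end{remark}

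We use weighted $L^1$ estimates of the kind found in \cite{DM,HJYZ}. The next lemma lets Theorem \ref{thm:main} control the lower-order terms.

\begin{lemma}\label{lem:L1}
Let $q>2$, and let $f,g\in L^1_{q+1}$ be probability densities. Put $h=f-g$, $F=(f+g)/2$ and $\phi=\jb v^q\sgn h$. Then
\begin{align}
\jb{h,L^0_F\phi}&\le C_q\|F\|_{q+1}\|h\|_q,\label{eq:L1a}\\
\jb{h,L^0_F\phi}&\le-c\|h\|_{q+1}+C\|F-M\|_{q+1}\|h\|_0+Cd_1(f,g).\label{eq:L1b}
\end{align}
The constants in \eqref{eq:L1b} depend only on $q$ and an upper bound for $\|F\|_{q+1}$.
\end{lemma}

\begin{proof}
Recall that $\jb{v'}\le\jb v\cos\frac\theta2+2\jb{v_*}$. Since $\frac1{2\pi}\int\cos^q\frac\theta2\,d\sigma=\frac4{q+2}<1$, at points where $h\neq0$ we have
\begin{align*}
\sgn h(v)\,A_0\phi&\le\pi|u|\Big(\frac1{2\pi}\int\jb{v'}^qd\sigma-\jb v^q+\jb{v_*}^q\Big)\\
&\le-c\jb v^{q+1}+C\jb v^q\jb{v_*}^{q+1}.
\end{align*}
This gives \eqref{eq:L1a}. It also gives $\sgn h\,L^0_F\phi\le-\frac c2\jb v^{q+1}$ outside a large ball. Let $0\leq\zeta\leq1$ be a smooth cutoff that equals $1$ on this ball, and write
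\[
\zeta L^0_F\phi=-\zeta\nu_M\phi+\zeta\cK_M\phi+\zeta L^0_{F-M}\phi .
\]
Here $\nu_M\ge c\jb v$, the second term is Lipschitz by Lemma \ref{lem:smooth}, and the third is bounded by $C\|F-M\|_{q+1}$. This proves \eqref{eq:L1b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We treat both parts together, with $k=0$ in case (i). Let $f$ be the solution for the kernel $B=|u|^\gamma b_s^\vartheta$ with bounded angular part. All bounds below are uniform in $\vartheta$. They pass to $f^s$ by Step 2 of the proof of Theorem \ref{thm:main} and weak lower semicontinuity. The norms $\|f_t\|_{k+2}$ and $\|f_t^\infty\|_{k+2}$ are bounded uniformly in time.

\smallskip
\textit{Step 1. Modulus of continuity of $f^\infty$.} For $0<r\le1$ let
\[
\bar\omega(r)=r+\sup_{t\ge0}\sup_{|a|\le r}\|f^\infty_t(\cdot+a)-f^\infty_t\|_{k+2}.
\]
By Lemma \ref{lem:known}, $\{f^\infty_t\}_{t\geq0}$ is relatively compact in $L^1_2$. In case (i) this gives $\bar\omega(0+)=0$.

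In case (ii) we claim that $\bar\omega(r)\le C(\omega(r)+r)$. Put $q=k+2$. The translate $f^\infty(\cdot+a)$ also solves the hard-sphere equation, so Lemma \ref{lem:L1} bounds the time derivative of $\|h\|_q$ for $h=f^\infty(\cdot+a)-f^\infty$. This norm is continuous at $t=0$, because $f^\infty_t\to f_0$ in $L^1$ and $\|f_t^\infty\|_q\le e^{Ct}\|f_0\|_q$. On $[0,1]$, \eqref{eq:L1a} and the last bound of Lemma \ref{lem:mom} give $\|h_t\|_q\le C\|h_0\|_q$. For $t\ge1$, \eqref{eq:L1b} and \eqref{eq:relax} give
\[
\frac d{dt}\|h\|_q\le\big(-c+C|a|+Ce^{-\lambda_0t}\big)\|h\|_q+C|a|.
\]
This proves the claim for small $r$. For the remaining $r$ it follows from the moment bound.

From now on let
\[
r=e^{-s},\qquad\varrho=\frac1s\Big(1+\int_r^1\frac{\bar\omega(\theta)}\theta\,d\theta\Big).
\]
Then $\bar\omega(r)\le\varrho$, $\eps\le2\varrho$ and $r^{-2\eps}\le C$. Moreover $\varrho\to0$ as $s\to\infty$.

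\smallskip
\textit{Step 2. An approximate solution.} Let $\rho_\theta$ be a standard mollifier supported in $\{|v|\le\theta\}$, and let $g=\rho_r*f^\infty$. Then $\|g-f^\infty\|_{k+2}\le\varrho$, and Theorem \ref{thm:main} gives $d_1(f,g)\le C\varrho$. We claim that
\begin{equation}\label{eq:resid}
\|\partial_tg-Q_0(g,g)\|_k+\|(Q-Q_0)(f,g)\|_k\le C\varrho .
\end{equation}
The function $\partial_tg$ is an average of $Q_0(f^\infty(\cdot+a),f^\infty(\cdot+a))$ over $|a|\le r$, and $Q_0$ is bounded from $L^1_{k+1}\times L^1_{k+1}$ to $L^1_k$. This bounds the first term. For the second, write $B-B_\infty=\frac14(|u|^\gamma-|u|)+|u|^\gamma\tilde b$. The first part contributes $O(\eps)$ by \eqref{eq:small}.

To treat $\tilde b$, fix $v_*$ and $\theta$. Let $P_\theta$ be the operator that maps a density of $v$ to the density of $v'$, the azimuth being uniformly distributed. In the variable $u$,
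\[
P_\theta G(u)=\cos^{-3}\tfrac\theta2\;(\mathcal C_{\theta/2}G)\big(u/\cos\tfrac\theta2\big).
\]
Here $\mathcal C_\alpha G(u)$ is the mean of $G$ over the circle of points of length $|u|$ at angle $\alpha$ from $u$. The operators $\mathcal C_\alpha$ preserve integrals against radial weights, and $V\asymp\jb{v_*}+|u|$. Differentiating along the rotation and the dilation, we get for $\theta\le1$
\[
\int|P_\theta G-G|\,V^k\,dv\le C\theta\int\big(|G|+|u||\nabla G|\big)V^k\,dv .
\]
For any function $w$ it follows that
\[
\|(P_\theta-1)(|u|^\gamma w)\|_k\le C\jb{v_*}^{k+2}\times
\begin{cases}\theta\big(\|w\|_{k+1}+\|\nabla w\|_{k+2}\big),&\theta\le1,\\ \|w\|_{k+1},&\theta\le\pi.\end{cases}
\]

Note that $\|\nabla\rho_\theta*f^\infty\|_{k+2}\le C\bar\omega(\theta)/\theta$. For $\theta\le r$ we apply the first bound to $w=g$, and the last factor is at most $C\theta\bar\omega(r)/r$. For $r\le\theta\le1$ we apply the first bound to $\rho_\theta*f^\infty$ and the second to $g-\rho_\theta*f^\infty$, which gives $C\bar\omega(\theta)$. For $\theta\ge1$ we apply the second bound to $g$. Integration against $f(dv_*)$ and $|\tilde b|\sin\theta\,d\theta\le C\eps\theta^{-1-2\eps}d\theta$ proves \eqref{eq:resid}.

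\smallskip
\textit{Step 3. The error inequality.} Let $h=f-g$, $F=(f+g)/2$, $\phi=\jb v^k\sgn h$ and $E=B-B_\infty$. We have
\[
h(v)\,E\,(\phi(v')-\phi(v))\le|h(v)|\Big(|E|\big(\jb{v'}^k-\jb v^k\big)+2E_-\jb v^k\Big).
\]
Moreover $|\jb{v'}^k-\jb v^k|\le C\theta V^k$, and \eqref{eq:small} gives
\[
\int\theta|E|\,d\sigma\le C\eps V^2,\qquad\int E_-\,d\sigma\le C\eps V^2+C\sqrt\eps\,V .
\]
Therefore $\jb{(Q-Q_0)(f,h),\phi}\le C\eps+C\sqrt\eps\|h\|_{k+1}$. Together with \eqref{eq:diff} and \eqref{eq:resid}, this gives for almost every $t$
\begin{equation}\label{eq:err}
\frac d{dt}\|h\|_k\le\jb{h,L^0_F\phi}+C\sqrt\eps\,\|h\|_{k+1}+C\varrho,\qquad\|h_0\|_k\le\varrho .
\end{equation}

\smallskip
\textit{Step 4. Proof of (ii).} We have $\|F-M\|_{k+1}\le\|h\|_{k+1}+\varrho+Ce^{-\lambda_0t}$. By \eqref{eq:L1b} and \eqref{eq:err},
\[
\frac d{dt}\|h\|_k\le-\big(c-C\sqrt\eps-C\varrho-C\|h\|_0\big)\|h\|_{k+1}+Ce^{-\lambda_0t}\|h\|_k+C\varrho .
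\]
If $\varrho$ is small, Gronwall's lemma and a continuity argument give $\|h_t\|_k\le C\varrho$ for all $t$. Otherwise this bound follows from the moment bound. With Step 1, this proves (ii).

\smallskip
\textit{Step 5. Proof of (i).} Now $|\phi|\le1$. Since $F=f^\infty+h/2+(g-f^\infty)$,
\[
\jb{h,L^0_F\phi}\le-\int\nu_{f^\infty}|h|\,dv+\jb{h,\cK_{f^\infty}\phi}+C\|h\|_0\|h\|_1+C\varrho .
\]
Jensen's inequality gives $\nu_{f^\infty}\ge\pi|v|$. The family $\{f^\infty_t\}$ is uniformly integrable, so $\nu_{f^\infty}$ is also bounded below by a positive constant. Thus $\nu_{f^\infty}\ge c\jb v$.

Given $\tau>0$, compactness provides finitely many Schwartz functions such that each $f_t^\infty$ lies within $\tau$ of one of them in $L^1_1$. We cut off at $|v|\sim1/\tau$ and use Lemma \ref{lem:smooth} and $\|h\|_2\le C$. This gives
\[
\jb{h,\cK_{f^\infty}\phi}\le C\tau+C_\tau d_1(f,g).
\]
So this term is at most $o(1)$ as $s\to\infty$, uniformly in $t$. By \eqref{eq:err},
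\[
\frac d{dt}\|h\|_0\le-\big(c-C\sqrt\eps-C\|h\|_0\big)\|h\|_1+o(1).
\]
A continuity argument gives $\sup_t\|f^s_t-f^\infty_t\|_0\to0$. Finally, the two solutions have the same mass and energy. Hence, for every $R$,
\[
\|f^s_t-f^\infty_t\|_2=2\|(f^\infty_t-f^s_t)_+\|_2\le2\jb R^2\|f^s_t-f^\infty_t\|_0+2\int_{|v|>R}\jb v^2f^\infty_t\,dv .
\]
By compactness, the last term tends to $0$ uniformly in $t$ as $R\to\infty$.
\end{proof}

\section{Optimality of the convergence rate}\label{sec:opt}
Optimality is discussed in \cite[Remark 1.2]{HJYZ} through the expansion of the kernel. We prove a lower bound for the solutions in $W_1$. It persists if the diameter of the spheres is allowed to depend on $s$, which amounts to rescaling time.

\begin{theorem}\label{thm:opt}
There is an open dense set $\mathcal O\subset(\cP,W_1)$ such that, for every $f_0\in\mathcal O$ and every family of numbers $\kappa_s>0$,
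\[
\liminf_{s\to\infty}\ s\,\sup_{t\ge0}W_1\big(f^s_t,f^\infty_{\kappa_st}\big)>0 .
\]
\end{theorem}

\begin{remark}
The set $\mathcal O$ contains smooth compactly supported densities, and $W_1(f,g)\le\|f-g\|_1$. So the order $1/s$ is optimal in Theorem \ref{thm:strong} (ii) as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\textit{Step 1. Expansion of the operator.} Let $A_1$ be the operator with kernel $B^{(1)}=|u|(\beta(\theta)-\log|u|)$. Fix $\phi\in C_c^\infty(\R^3;\R^2)$. Define the vectors
\[
q_j(f)=\frac12\iint A_j\phi\,df\,df\in\R^2,\qquad j=0,1,
\]
and let $q^s(f)$ be the corresponding vector for $B_s$. By Lemma \ref{lem:kernel} and dominated convergence, $\eps^{-1}(A-A_0)\phi\to A_1\phi$ locally uniformly. These functions are bounded by $C\jb u^{3/2}$, by \eqref{eq:small} and $|\phi(v')-\phi(v)|\le C\min\{1,(\theta|u|)^{1/2}\}$. Hence $q_1$ is bounded and continuous on $\cP$, and
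\begin{equation}\label{eq:qexp}
q^s=q_0+\eps q_1+o(\eps)\qquad\text{uniformly on }\cP .
\end{equation}
As $\phi$ has compact support, $\int|\nabla\phi(v')|\,d\sigma\le C\jb u^{-2}$. So \eqref{eq:der2} gives $|\nabla_vA_0\phi|\le C\jb{v_*}$. By \eqref{eq:diff}, $q_0$ is Lipschitz for $W_1$.

\smallskip
\textit{Step 2. The set $\mathcal O$.} Let $f=\frac12(\delta_w+\delta_{-w})$ with $|w|^2=3$, and put $B^{(0)}=B_\infty$. If $\phi$ vanishes near $\pm w$, then
\[
q_j(f)=\frac14\int\big(B^{(j)}(\theta)+B^{(j)}(\pi-\theta)\big)\,\phi(|w|\sigma)\,d\sigma,\qquad|u|=2|w|.
\]
The weight is a nonzero constant for $j=0$, and it is not constant for $j=1$. We can thus choose $\phi$ so that $\mathcal D=\det(q_0,q_1)$ does not vanish at $f$. Let $\mathcal O=\{\mathcal D\ne0\}$, which is open. On every segment in $\cP$ that ends at $f$, the function $\mathcal D$ is a nonzero polynomial. Hence $\mathcal O$ is dense.

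\smallskip
\textit{Step 3. The lower bound.} Put $g^s_t=f^\infty_{\kappa_st}$, and suppose that $\sup_tW_1(f^s_t,g^s_t)=o(\eps)$ along a sequence. The two equations give, for fixed $t>0$,
\[
\int_0^t\big(q^s(f^s_\tau)-\kappa_sq_0(g^s_\tau)\big)\,d\tau=o(\eps).
\]
By \eqref{eq:qexp} and the Lipschitz bound for $q_0$,
\[
\frac{1-\kappa_s}\eps\int_0^tq_0(g^s_\tau)\,d\tau+\int_0^tq_1(f^s_\tau)\,d\tau=o(1).
\]
We take the determinant with the bounded vector $\int_0^tq_0(g^s_\tau)\,d\tau$, which removes the first term. By Theorem \ref{thm:main}, both $f^s$ and $g^s$ converge to $f^\infty$. In the limit,
\[
\det\Big(\int_0^tq_0(f^\infty_\tau)\,d\tau,\int_0^tq_1(f^\infty_\tau)\,d\tau\Big)=0 .
\]
Dividing by $t^2$ and letting $t\to0$ gives $\mathcal D(f_0)=0$. So $f_0\notin\mathcal O$.
\end{proof}

\subsection{Conclusion}
The hard-sphere limit of the homogeneous Boltzmann equation holds with the optimal rate $1/s$ in $W_1$, uniformly in time and over all data in $\cP$. For densities it also holds strongly in $L^1_2$. We have not computed $s_0$ or $\lambda$, and we do not claim uniqueness for $5<s<s_0$. We also leave open whether a condition weaker than Dini's gives the rate $1/s$ in the strong norms.

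\end{document}
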